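# Experimental continuation of periodic orbits below the noise floor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a method that measures the unstable periodic orbits found by control-based continuation to any accuracy while the sensor noise stays fixed. The feedback is switched off repeatedly, the runs that escape late are kept, and their average is extrapolated. No model is needed, and one noise threshold serves for all saddle orbits of a branch, however close they are to a fold. For a $C^r$ system, accuracy $\delta$ takes of order $\delta^{-2-D/r}$ forcing periods, with an extra logarithm near folds. Here $D=1+\lambda_u/\lambda_s$ is set by the growth and decay rates at the saddle. We prove that no experimental strategy improves this order in the worst case.

---

Unstable periodic orbits bound basins of attraction and link the stable responses of a nonlinear system. If the system is given by equations, they can be traced by numerical continuation, and their accuracy is limited only by the computing effort; see [1].

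The corresponding laboratory tool is control-based continuation. Sieber *et al.* [2] combined stabilizing feedback with a Newton iteration that cancels the control signal. In this way they followed the rotations of a forced pendulum through a fold to the saddle orbits beyond it. Later work removed the need for derivatives [3,4] and made the path following more tolerant of noise [5,6]. Stability proofs are now available for delayed feedback [7], for equilibria [8], and for fully measured systems of known parametric form [9]; see the review [4]. All these methods record the orbit while the feedback acts. To our knowledge, none has an error bound that tends to zero when the sensor noise is held fixed.

The obstacle is already present in the normal form of a fold under proportional control,

$$x_{k+1}=x_k+x_k^2-p+u_k,\qquad y_k=x_k+\eta_k,\qquad u_k=K(\bar y-y_k),$$

with independent, zero-mean sensor errors $\eta_k$. The true branch is $p=x^2$. Suppose that the reference $\bar y$ is tuned perfectly, so that the control has zero mean in a statistically steady state. Taking means and variances gives

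$$p-(\mathbb E y)^2=\operatorname{Var}x\ \ge\ K^2\operatorname{Var}\eta. \tag{1}$$

The measured point therefore misses the branch, however long one averages. Nor can the gain be sent to zero, because a saddle with multiplier $\mu$ requires $K>\mu-1$.

We show here how to remove this noise floor, and we determine what its removal must cost. The feedback serves only to bring the system back near the orbit. All data that enter the estimate are taken with the control exactly zero, so the measurement is strictly non-invasive.

Several ingredients have precedents. Control has been switched off to test stability [10], and long transients have been selected to reconstruct chaotic saddles [11]. The closest idea is due to Lalley [12], who removed bounded noise from an orbit on a hyperbolic set by averaging over matching stretches of data. Our extrapolation is a regularized Shanks-type transformation [13,14]. The contributions of this paper are a protocol that works at a fixed noise level arbitrarily close to a fold, its convergence rate, and a matching lower bound. The results are theoretical.

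We describe the experiment once per forcing period by

$$x_{k+1}=F(x_k,p,u_k)+w_k,\qquad y_k=G(x_k,p,u_k)+\eta_k. \tag{2}$$

Here $x_k\in\mathbb R^n$ is the hidden state, $p$ is the bifurcation parameter, and $u_k$ is a scalar control amplitude. The vector $y_k$ collects the quantities of interest, for example an average phase or samples of the time profile. The unknown maps $F$ and $G$ are $C^r$ for an integer $r\ge2$, and $F$ is a local diffeomorphism in $x$.

The sensor errors $\eta_k$ are independent and identically distributed, with mean zero and $|\eta_k|\le\sigma$. Their distribution is otherwise unknown. The process disturbances $w_k$ form an arbitrary sequence that is fixed in advance.

A periodic orbit is a fixed point $x_*$ of the *free map* $F(\cdot,p,0)$, and we wish to measure $y_*=G(x_*,p,0)$. Its multipliers are the eigenvalues of $A=\partial_xF(x_*,p,0)$. We consider a compact branch of such orbits with the following properties.

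**(A1)** Every orbit that is not linearly stable has one simple real multiplier $\mu\ge1$, and its other multipliers lie inside the unit circle. The value $\mu=1$ occurs only at finitely many nondegenerate folds.

**(A2)** At these orbits the critical mode is excited by $u$ and visible in $y$. That is, $\psi\,\partial_uF\ne0$ and $\partial_xG\,\varphi\ne0$ for the left and right eigenvectors $\psi,\varphi$ of $\mu$.

**(A3)** There are $\varrho_0$, $d$ and $T_0$ with the following property. For each saddle, an available feedback brings every state within $\varrho_0$ of $x_*$ to within $d$ of $x_*$ in $T_0$ periods. An estimate $\bar y$ with $|\bar y-y_*|\le d$ is known, and the experiment starts within $\varrho_0$ of $x_*$.

Condition (A1) is the fold scenario of [2], and (A2) is necessary for linear feedback stabilization through $u$ and $y$. Condition (A3) is what control-based continuation supplies, with $d$ of the order of the noise and the Newton tolerance.

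On a stable orbit one simply switches the control off and averages, which gives accuracy $\delta$ in $O(\delta^{-2})$ periods. We therefore concentrate on a saddle. Put $\lambda_u=\ln\mu$, let $A_s$ be the stable part of $A$, and let $\mathrm e^{-\lambda_s}$ be its spectral radius. The protocol uses two positive numbers $\alpha$ and $\beta$ with

$$|A_s^k|\le C\mathrm e^{-\alpha k},\qquad \beta\le\lambda_u .$$

Any underestimates of the two rates will do. One may take $\alpha=\lambda_s$ if the leading stable multipliers are semisimple. For a target accuracy $\delta$ set

$$\varepsilon=\delta^{1/r},\qquad \tau_s=\Big\lceil\frac{\ln(1/\varepsilon)}{\alpha}\Big\rceil,\qquad \tau_u=\Big\lceil\frac{\ln(1/\varepsilon)}{\beta}\Big\rceil,\qquad \tau=\tau_s+\tau_u. \tag{3}$$

Let $J$ be any fixed upper bound on the number of monomials of degrees $1,\dots,r-1$ in $n$ variables. We also need a kick amplitude $\Delta$ and an alarm threshold $\vartheta$. One *run* consists of three steps.

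1. Reset the experiment with the feedback of (A3).
2. For one period apply a kick $u=v$, drawn uniformly and independently from $[-\Delta,\Delta]$.
3. Set $u=0$ and count periods from $k=0$. An *alarm* sounds at the first $k$ with $|y_k-\bar y|>\vartheta$. The run ends at the alarm, or at $k=2\tau$.

A run is *accepted* if its alarm sounds at a time in $(\tau,2\tau]$. It is important to insist on the alarm. Near a fold the stable orbit may be closer to the saddle than the sensor can resolve, and a run that merely survives may have converged to it.

We repeat until $M=\lceil\delta^{-2}\rceil$ runs have been accepted. Let $m_j$ be the average of $y_{\tau_s+j}$ over these runs, for $0\le j\le2J$. For weights $b=(b_0,\dots,b_J)$ write $(b\star m)_j=\sum_ib_im_{i+j}$. The estimate is $\hat y=(b\star m)_0$, where $b$ solves the linear least-squares problem

$$\min_{\sum_i b_i=1}\ \sum_{j=1}^{J}\big|(b\star m)_j-(b\star m)_0\big|^2+\delta^2|b|^2. \tag{4}$$

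Let $N$ be the total number of forcing periods used, including the resets.

**Theorem 1.** *Assume (A1)–(A3). There are a number $d_0>0$ and two pairs $(\vartheta,\Delta)$, one for the saddles in a neighborhood of the folds and one for all other saddles, such that the following holds when $\sigma,d\le d_0$.*

*Take any saddle at which no product of between $1$ and $r-1$ multipliers, with repetitions allowed, equals $1$. Then, for all sufficiently small $\delta$ and all disturbances with $|w_k|\le\delta$,*

$$\mathbb E|\hat y-y_*|\le C\delta,\qquad \mathbb E N\le C\,\delta^{-2-D/r}\ln(1/\delta),\qquad D=\frac{\lambda_u}{\alpha}+\frac{\lambda_u}{\beta}. \tag{5}$$

*Outside the neighborhood of the folds the logarithm can be dropped. The constant $C$ and the range of $\delta$ depend on the saddle, but $d_0$ does not.*

The sensor noise $\sigma$ need not decrease with $\delta$. Only the process disturbances limit the accuracy. This limit is unavoidable, because a constant disturbance cannot be told apart from a change in $F$. For $r=2$ the condition on products holds at every saddle.

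*Proof.* We show in turn that runs stay near the saddle, that accepted runs pass within $O(\varepsilon)$ of it, that they occur with probability at least $c\varepsilon^D$, and that (4) reduces the error from $\varepsilon$ to $\varepsilon^r$.

*Confinement.* The orbits with $\mu\ge1$ form a compact set. At each of them choose linear coordinates $x-x_*=(\xi,\zeta)$ and a norm such that

$$A=\operatorname{diag}(\mu,A_s),\qquad |A_s|\le a_0<1,\qquad |\partial_\xi G|=1.$$

By (A1), (A2) and compactness, $a_0$ and the distortion of these coordinates are bounded uniformly. Put $\Lambda=1+\max\mu$. We choose $\vartheta$ small, then $\Delta$ small compared with $\vartheta$, and then $d_0$ small compared with $\Delta$. All conditions on these three numbers are uniform on each of the two groups of saddles. The bound on $\delta$ is chosen last and may depend on the saddle.

After the kick, $|x_0-x_*|=O(\Delta)$. As long as $|\xi_k|\le2\Lambda^2\vartheta$, the inequality

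$$|\zeta_{k+1}|\le a_0|\zeta_k|+O(|x_k-x_*|^2+\delta)$$

keeps $|\zeta_k|=O(\Delta+\vartheta^2+\delta)$, which is small compared with $\vartheta$. Hence

$$\big|\,|y_k-\bar y|-|\xi_k|\,\big|\le\vartheta/4. \tag{6}$$

If there is no alarm at time $k$, then $|\xi_k|\le5\vartheta/4$, and the next two values of $|\xi|$ are at most $2\Lambda\vartheta$ and $2\Lambda^2\vartheta$. By induction, the run stays in the box

$$\mathcal K=\{|\xi|\le2\Lambda^2\vartheta,\ |\zeta|\le\vartheta\}$$

until the next reset begins. For small $\vartheta$ this box lies within $\varrho_0$ of $x_*$, so every reset succeeds. By (6), no alarm can sound while $|\xi_k|\le\vartheta/2$.

We can arrange that the free map has two further properties. An orbit is called *complete* if it is defined for all $k\in\mathbb Z$.

**(P1)** Every complete orbit in $\mathcal K$ other than $x_*$ converges, as $k\to\infty$, to a linearly stable fixed point with $|\xi|\le\vartheta/4$. There is at most one such point.

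**(P2)** On one of the two branches of the unstable manifold of $x_*$, every orbit leaves $\mathcal K$. We call this the escaping branch.

Near a fold we use the center manifold theorem [15]. For each nearby $p$ it gives a locally invariant curve that contains every complete orbit in a fixed neighborhood of the fold. On this curve the map is increasing and has at most two fixed points, the saddle and a stable node. Fix $\vartheta$ so small that $\mathcal K$ lies in that neighborhood. Take as the first group the saddles so close to the fold that the node satisfies $|\xi|\le\vartheta/4$. By monotonicity, a complete orbit in $\mathcal K$ is a fixed point or runs from the saddle to the node. This gives (P1) and (P2).

For the remaining saddles, $\mu$ is bounded away from $1$. With a second, smaller value of $\vartheta$, hyperbolicity makes $x_*$ the only complete orbit in $\mathcal K$. Both properties follow.

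*Accepted runs pass close to the saddle.* Let $U$ be a small ball around $x_*$. We claim that there is a $k_1$ such that, for small $\delta$, every accepted run satisfies $x_k\in U$ for $k_1\le k\le\tau-k_1$.

The node, if present, has an open neighborhood on which $|\xi|<\vartheta/2$ and which is forward invariant under small disturbances. An accepted run never enters it, since no alarm could then sound. Suppose that the claim fails. Then there are accepted runs with $\delta\to0$ that lie outside $U$ at times arbitrarily far from both $0$ and $\tau$. Shift these times to zero and pass to a convergent subsequence. The limit is a complete orbit of the free map in $\mathcal K$ that differs from $x_*$ and avoids the neighborhood of the node. This contradicts (P1).

Put $X_k=|x_k-x_*|$. On $[k_1,\tau-k_1]$ solve for $\zeta$ forward in time and for $\xi$ backward in time. With all indices in this interval, variation of constants gives

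$$X_k\le C\big(\mathrm e^{-\alpha k}+\mu^{k-\tau}+\delta\big)+C'\sum_{j<k}\mathrm e^{-\alpha(k-j)}X_j^2+C'\sum_{j\ge k}\mu^{k-j}X_j^2, \tag{7}$$

where $C'$ does not depend on $U$. Let

$$\omega_k=\mathrm e^{-2\alpha k/3}+\mu^{2(k-\tau)/3}+\delta .$$

Replacing $X_j^2$ by $\omega_j$ turns both sums into $O(\omega_k)$. Since $X_j^2\le X_j\cdot\operatorname{radius}(U)$, a small $U$ lets us absorb the sums into $\max_k X_k/\omega_k$. Thus $X_k=O(\omega_k)$. Now insert $X_j^2=O(\omega_j^2)$ into (7) and sum the geometric series. The result is

$$X_k\le C\big(\mathrm e^{-\alpha k}+\mu^{k-\tau}+\delta\big).$$

By (3), every accepted run therefore satisfies

$$|x_k-x_*|\le C\varepsilon\qquad\text{for }\tau_s\le k\le\tau_s+2J. \tag{8}$$

We call this range of times the *block*.

*Probability of acceptance.* Condition on everything before the kick. Let $x_k(v)$ be the trajectory that follows the kick $v$ with the control off. For two kicks $v\ne v'$ put $h_k=\xi_k(v)-\xi_k(v')$.

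By (A2), $h_0/(v-v')$ has a fixed sign and is bounded away from zero and infinity. Moreover, $|\zeta_0(v)-\zeta_0(v')|\le\Gamma|h_0|$ with a uniform constant $\Gamma$. In $\mathcal K$ the derivative of the free map is $A+O(|x-x_*|)$, and $a_0<1\le\mu$. For small $\vartheta$, this cone condition therefore persists while both trajectories are in $\mathcal K$, and

$$h_{k+1}/h_k=\mu+O\big(|x_k(v)-x_*|+|x_k(v')-x_*|\big)\in[\tfrac12,2\Lambda]. \tag{9}$$

Since $x_*$ is hyperbolic, for small $\delta$ there is a disturbed trajectory $\bar x_k$ that stays within $O(\delta)$ of $x_*$. We apply the Hadamard–Perron theorem [16, Theorem 6.2.8] to the deviations from $\bar x_k$, in the following form. A sequence of maps that fix the origin and are $C^1$-close to $\operatorname{diag}(\mu,A_s)$ has an invariant family of graphs over $\zeta$. These graphs pass through the origin and have a prescribed small slope. Trajectories on them contract by the factor $a_1=(1+a_0)/2$ per step. The required closeness is uniform along the branch, because only the gap $a_0<1\le\mu$ is used.

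Because $d\ll\Delta$, the kicks $\pm\Delta/2$ land on opposite sides of the initial graph. Hence some $v_*\in[-\Delta/2,\Delta/2]$ lands on it, and

$$|x_k(v_*)-x_*|\le C_0\Delta a_1^k+O(\delta)$$

with a uniform constant $C_0$.

Now take $v'=v_*$ and $v=v_*+t$, where $|t|$ is of order $\mu^{-\tau}$. Choose the sign of $t$ so that $h_0$ points along the escaping branch. Then (9) becomes

$$h_{k+1}/h_k=\mu+O(a_1^k+\delta+|h_k|). \tag{10}$$

Fix a small $\varrho>0$, depending on the saddle, and let $k_*$ be the first time with $|h_k|>\varrho$. Before $k_*$, apart from a bounded number of initial steps, the ratio in (10) is at least $(1+\mu)/2$. Thus $k_*=O(\tau)$ and $\sum_{k<k_*}|h_k|=O(1)$. Since $\delta\tau\to0$, the errors in (10) have a bounded sum. So $|h_k|$ is comparable to $|t|\mu^k$ up to time $k_*$, and

$$k_*=\lambda_u^{-1}\ln(1/|t|)+O(1). \tag{11}$$

No alarm sounds before $k_*$, because $|\xi_k|\le\vartheta/2$ until then.

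An alarm does sound within a bounded time after $k_*$. Otherwise, shift $k_*$ to zero and pass to a limit with $\delta\to0$, as above. We obtain a complete orbit in $\mathcal K$ whose past stays within $O(\varrho)$ of $x_*$, so it lies on the unstable manifold. At time zero it has $|\xi|\ge\varrho$ on the escaping side. This contradicts (P2).

The alarm time therefore also obeys (11). For a small fixed $c$, every $t$ of the chosen sign with $c\mu^{-\tau}/2\le|t|\le c\mu^{-\tau}$ gives an accepted run. The conditional probability of acceptance is thus at least $c'\mu^{-\tau}\ge c''\varepsilon^D$. The expected number of runs is $O(M\varepsilon^{-D})$, and each lasts $O(\tau)$ periods. This proves the bound on $\mathbb EN$.

For the second group of saddles we can choose $\vartheta$ so that the ratio in (9) is at least $(1+\mu)/2$ throughout $\mathcal K$. The kicks that can survive $k$ periods then lie in an interval of length $O\big((2/(1+\mu))^k\big)$. A run consequently has bounded conditional mean length, and the logarithm disappears.

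*Selection does not bias the noise.* With the control off, the trajectory does not depend on the sensor errors. If a run is accepted, then (6) and (8) show that no alarm could sound in the block, whatever the errors there. Changing those errors therefore leaves the run accepted.

It follows that acceptance is determined by the earlier history, the kick, and the errors outside the block. It is independent of the errors inside the block. For fixed $j$, the sum of $\eta_{\tau_s+j}$ over the first $M$ accepted runs is thus a sum of martingale differences, with mean square at most $M\sigma^2$. Their average has mean square at most $\sigma^2\delta^2$.

*Extrapolation.* As in Carleman linearization, let $Z(x)$ be the vector of all monomials in $x-x_*$ of degrees $1,\dots,r-1$. By Taylor's theorem and (8), there are fixed matrices $\mathcal A$ and $\mathcal C$ such that, in the block of an accepted run,

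$$Z(x_{k+1})=\mathcal AZ(x_k)+O(\delta),\qquad G(x_k,p,0)=y_*+\mathcal CZ(x_k)+O(\delta).$$

The matrix $\mathcal A$ is block triangular by degree. Its eigenvalues are the products of between $1$ and $r-1$ multipliers, so none equals $1$. Let $q=(q_0,\dots,q_J)$ be the coefficients of its characteristic polynomial, padded with zeros and scaled so that $\sum_iq_i=1$.

Let $\bar Z$ be the average of $Z(x_{\tau_s})$ over the accepted runs. Then

$$m_j=y_*+\mathcal C\mathcal A^j\bar Z+\nu_j .$$

By the previous step, $\kappa=1+\max_j|\nu_j|/\delta$ satisfies $\mathbb E\kappa^2\le C$. The Cayley–Hamilton theorem gives

$$(q\star m)_j=y_*+O(\kappa\delta),\qquad 0\le j\le J. \tag{12}$$

The filter $q$ is unknown to the experimenter, but it is a competitor in (4). The minimum is therefore $O(\kappa^2\delta^2)$. Hence the minimizer satisfies $|b|=O(\kappa)$ and $(b\star m)_j=\hat y+O(\kappa\delta)$ for all $j$. The two filters commute, and each has sum one, so by (12)

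$$\hat y+O(\kappa\delta)=\sum_jq_j(b\star m)_j=\sum_ib_i(q\star m)_i=y_*+O(\kappa^2\delta).$$

Taking expectations completes the proof. ∎

With the exact rates $\alpha=\lambda_s$ and $\beta=\lambda_u$ we have $D=1+\lambda_u/\lambda_s$. For a dissipative planar saddle this is the Kaplan–Yorke expression for its dimension. Since our protocol discards almost all runs, one might expect a better controller to save time. In general it cannot.

Fix $\lambda_u,\lambda_s>0$, put $\mu=\mathrm e^{\lambda_u}$ and $a=\mathrm e^{-\lambda_s}$, and consider the undisturbed system

$$\xi_{k+1}=\mu\xi_k+u_k,\qquad \zeta_{k+1}=a\zeta_k+u_k^2. \tag{13}$$

It has a saddle at the origin. We compare two scalar outputs,

$$G_0=\xi,\qquad G_1=\xi+20\delta\,\chi(\xi/\varepsilon,\zeta/\varepsilon),\qquad\text{where now }\varepsilon=L\delta^{1/r}.$$

Here $\chi$ is smooth, takes values in $[0,1]$, equals $1$ near the origin, and is supported in $[-1,1]^2$. The $C^r$ distance between $G_0$ and $G_1$ is as small as we please if the constant $L$ is large. The values to be measured are $y_*=0$ and $y_*=20\delta$, respectively.

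Let the sensor errors have a compactly supported density $f$ with $\sqrt f\in C^1$. For small noise both systems satisfy (A1)–(A3), with trivial dependence on $p$ and the feedback $u=-\mu y$. They belong to the second group in Theorem 1. For nonresonant $\mu$ and $a$, our protocol measures both to accuracy $O(\delta)$ in $O(\delta^{-2-D/r})$ periods.

**Theorem 2.** *Consider any experiment on (13), possibly randomized, that chooses each $u_k$ from $y_0,\dots,y_k$, stops after a data-dependent number $N$ of periods, and returns $\hat y$. Suppose that $\mathbb E|\hat y-y_*|\le\delta$ for both outputs and for all initial states in a fixed neighborhood of the origin. Then, for small $\delta$, the output $G_0$ and some such initial state give*

$$\mathbb EN\ge c\,\delta^{-2-D/r},\qquad D=1+\lambda_u/\lambda_s ,$$

*where $c>0$ depends neither on $\delta$ nor on the strategy.*

*Proof.* Fix a small $\zeta_0>0$, and draw $\xi_0$ from a fixed smooth density with small compact support. After the experiment stops, let it continue with $u=0$. Call $k$ a *visit* if $(\xi_k,\zeta_k)\in[-\varepsilon,\varepsilon]^2$. The two outputs differ only at visits. We first show that under $G_0$, for every strategy and every $k$,

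$$\mathbb P(k\text{ is a visit})\le C\varepsilon^D. \tag{14}$$

By conditioning on its random choices, we may take the strategy to be deterministic.

*Feedback cannot concentrate the state.* Let $\rho_k$ be the conditional density of $\xi_k$ given $y_0,\dots,y_{k-1}$, and put $I_k=\mathbb E\int|\rho_k'|$. We use an $L^1$ analogue of the Fisher information recursion of filtering theory [17]. By Bayes' rule, the expected total variation of the density after observing $y_k$, given the earlier data, is

$$\iint\big|\partial_\xi[\rho_k(\xi)f(y-\xi)]\big|\,d\xi\,dy\le\int|\rho_k'|+\int|f'|.$$

The input $u_k$ is then known, and the map $\xi\mapsto\mu\xi+u_k$ divides total variation by $\mu$. Hence

$$I_{k+1}\le\mu^{-1}\Big(I_k+\int|f'|\Big).$$

So $I_k$ is bounded, and $\mathbb E\sup\rho_k\le I_k\le C$ for all $k$ and all strategies.

*A visit requires a long period of weak control.* Put $\ell=\lfloor\lambda_s^{-1}\ln(\zeta_0/\varepsilon)\rfloor$. By (13),

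$$\zeta_k=a^k\zeta_0+\sum_{j=1}^ka^{j-1}u_{k-j}^2 .$$

A visit at time $k$ therefore requires $k\ge\ell$ and $u_{k-j}^2\le\zeta_0a^{\ell+1-j}$ for $1\le j\le\ell$. Solving for $\xi$ backward from $|\xi_k|\le\varepsilon$ gives

$$|\xi_{k-j}|\le s_j:=Ca^{(\ell-j)/2},\qquad\text{with}\quad\sum_{j=1}^{\ell}s_j=O(1).$$

Define $f_j(y)=\sup_{|\xi|\le s_j}f(y-\xi)$. Then $\int f_j\le1+2s_j\int|f'|$.

Condition on the observations before time $k-\ell$. The joint density of $\xi_{k-\ell}$ and the next $\ell$ observations is

$$\rho_{k-\ell}(\xi_{k-\ell})\prod_{j=1}^{\ell}f(y_{k-j}-\xi_{k-j}).$$

Fixing these observations fixes the inputs. The condition $|\xi_k|\le\varepsilon$ then confines $\xi_{k-\ell}$ to an interval of length $2\varepsilon\mu^{-\ell}$. The conditional probability of a visit is thus at most

$$2\varepsilon\mu^{-\ell}\,\sup\rho_{k-\ell}\,\prod_{j=1}^{\ell}\int f_j\ \le\ C\varepsilon^{1+\lambda_u/\lambda_s}\sup\rho_{k-\ell}.$$

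Taking expectations proves (14).

*Many visits are needed.* We use Le Cam's two-point method [18]. Assume that $\mathbb E_0N$, the mean duration under $G_0$, is finite, and put $H=\lceil10\,\mathbb E_0N\rceil$. Let $V$ be the number of visits in the first $H$ periods.

Let $P_0$ and $P_1$ be the joint laws of the initial state, the random choices and the first $H$ observations under $G_0$ and $G_1$. Let $P_2$ be the law obtained by using $G_1$ at the first $Q$ visits and $G_0$ at all other times. Then $P_2$ agrees with $P_1$ on the event $\{V\le Q\}$.

The initial state, the random choices and the past observations determine the current state. Given these, the next observation has the same law under $P_0$ and $P_2$, except at no more than $Q$ visits. At such a visit its law is shifted by some $t$ with $|t|\le20\delta$, and

$$\int\sqrt{f(y)f(y-t)}\,dy\ge1-\frac{t^2}{2}\int\big((\sqrt f)'\big)^2\ge1-C\delta^2 .$$

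Backward induction over the periods shows that the Hellinger affinity of $P_0$ and $P_2$ is at least $(1-C\delta^2)^Q$. Their total variation distance is therefore $O(\delta\sqrt Q)$. For $Q=\lfloor c\delta^{-2}\rfloor$ with $c$ small, it is at most $0.2$.

Let $\mathcal E=\{N\le H,\ |\hat y|<10\delta\}$. Markov's inequality gives $P_0(\mathcal E)\ge0.8$ and $P_1(\mathcal E)\le0.1$. Thus

$$0.1\ge P_2(\mathcal E,\ V\le Q)\ge0.8-P_0(V>Q)-0.2 .$$

So $P_0(V>Q)\ge1/2$ and $\mathbb E_0V\ge Q/2$. By (14), $\mathbb E_0V\le CH\varepsilon^D$. Hence $\mathbb E_0N\ge c\,\delta^{-2-D/r}$, with a new constant $c$. Since this is an average over initial states, it holds for at least one of them. ∎

The two theorems match up to a constant factor. In the worst case, a stable orbit costs $\delta^{-2}$ periods and a saddle costs an additional factor $\delta^{-D/r}$. Particular systems may be cheaper to measure than (13), whose stable mode cannot be steered back by the input.

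For an illustration we return to the vertically forced pendulum of [2], modeled with viscous damping $\gamma$ and forcing period $T$. By Liouville's formula, the product of its two multipliers is $\mathrm e^{-\gamma T}$. For a saddle rotation this gives

$$D=1+\frac{\lambda_u}{\lambda_u+\gamma T}<2 .$$

No product of one or two multipliers equals $1$, so $r=3$ is always admissible. Wherever (A1)–(A3) hold with $\sigma,d\le d_0$, the protocol with the exact rates measures a saddle rotation to accuracy $\delta$ in $O(\delta^{-8/3})$ periods. If $\lambda_u/\lambda_s$ is irrational, every $r$ is admissible, and the exponent can be brought arbitrarily close to $2$. The unstable rotation is then almost as cheap to measure as a stable one.

In conclusion, the sensor-noise floor (1) of control-based continuation can be removed without a model. One fixed noise level is admissible for all saddles of a branch, up to the fold, and away from folds the cost has the optimal worst-case order. The guarantee is for each orbit separately, and its constants may grow as the fold is approached. It assumes bounded, independent sensor errors and one unstable multiplier. A rate that is uniform across the fold, the optimal exponent for several unstable multipliers, and a laboratory test remain open.

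---

[1] B. Krauskopf, H. M. Osinga, and J. Galán-Vioque (eds.), *Numerical Continuation Methods for Dynamical Systems* (Springer, 2007).

[2] J. Sieber, A. Gonzalez-Buelga, S. A. Neild, D. J. Wagg, and B. Krauskopf, Phys. Rev. Lett. **100**, 244101 (2008).

[3] D. A. W. Barton and J. Sieber, Phys. Rev. E **87**, 052916 (2013).

[4] G. Raze, G. Abeloos, and G. Kerschen, *Experimental continuation in nonlinear dynamics: recent advances and future challenges*, arXiv:2408.00138.

[5] F. Schilder, E. Bureau, I. F. Santos, J. J. Thomsen, and J. Starke, J. Sound Vib. **358**, 251 (2015).

[6] L. Renson, J. Sieber, D. A. W. Barton, A. D. Shaw, and S. A. Neild, arXiv:1901.06970.

[7] J. Sieber, *Generic stabilizability for time-delayed feedback control*, arXiv:1508.05671.

[8] I. Panagiotopoulos, J. Starke, J. Sieber, and W. Just, arXiv:2203.02484.

[9] Y. Li and H. Dankowicz, arXiv:2203.10306; H. Rezaee and L. Renson, arXiv:2307.09806.

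[10] E. Bureau *et al.*, J. Sound Vib. **333**, 5464 (2014).

[11] H. Kantz and P. Grassberger, Physica D **17**, 75 (1985); I. M. Jánosi, L. Flepp, and T. Tél, Phys. Rev. Lett. **73**, 529 (1994).

[12] S. P. Lalley, *Beneath the noise, chaos*, Ann. Statist. **27**, 461 (1999).

[13] D. Shanks, J. Math. and Phys. **34**, 1 (1955).

[14] D. Scieur, A. d'Aspremont, and F. Bach, *Regularized nonlinear acceleration*, Math. Program. **179**, 47 (2020).

[15] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004), Chaps. 4 and 5.

[16] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[17] P. Tichavský, C. H. Muravchik, and A. Nehorai, IEEE Trans. Signal Process. **46**, 1386 (1998).

[18] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Chap. 2.
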